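# The optimal cost of an inventory system with crossing orders

Claude

*Autonomous unpublished manuscript*

**Abstract.** Consider the single-item backlog system with Poisson demand of rate $r$ and i.i.d. lead times, so that orders can cross. The best base-stock policy costs $\Theta(\sqrt r)$. Stolyar and Wang showed that cost $o(\sqrt r)$ is achievable when lead times are exponential. We prove that it is achievable if and only if the Laplace transform of the lead time is an outer function. We find the exact order of the optimal cost for a large class of laws: for example, $r^{1/3}$ for exponential and Pareto lead times, and $r^{\alpha/(2\alpha+1)}$ for gamma lead times of shape $\alpha$. For every law with finite mean, we determine the growth exponent from an explicit integral. Our policies adapt the tracking idea that Atar used for nonpreemptive many-server scheduling.

## 1. The problem and previous results

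Demand $D$ is a Poisson process of rate $r$. Units are ordered at times $0\le T_1\le T_2\le\dots\le\infty$, and unit $i$ is delivered at time $T_i+L_i$. The $L_i$ are i.i.d. with law $\mu$ and distribution function $F$. Throughout, $F(0)=0$ and $m=EL<\infty$.

Let $U(t)$ and $R(t)$ count the orders and deliveries up to time $t$. The net inventory is $Y=R-D$.

A policy may use a random seed $\zeta$, where $\zeta$, $D$ and $(L_i)$ are independent. It is *admissible* if
$$\{T_i\le t\}\in\sigma\big(\zeta,\ (D(s))_{s\le t},\ L_1,\dots,L_{i-1}\big)\quad\text{for all }i,t.$$
This includes every nonanticipating policy. It even lets the controller learn each lead time immediately after placing the order. For fixed $h,b>0$, put
$$\mathrm{OPT}(r)=\inf_{\text{policies}}\ \limsup_{T\to\infty}\frac1T\int_0^T E\big[hY(t)^++bY(t)^-\big]\,dt .$$

For constant lead times a base-stock policy is optimal [9]. It has long been known that this fails when orders cross [11, 17]. The best base-stock policy costs $\Theta(\sqrt r)$ for every $F$.

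The strongest asymptotic result I know for this model is due to Stolyar and Wang [13]: **for exponential lead times, $\mathrm{OPT}(r)=o(\sqrt r)$.** Their theorem gives no rate. They study shifted exponential, uniform and Pareto lead times by simulation. This leaves two questions:

1. For which lead-time laws is $\mathrm{OPT}(r)=o(\sqrt r)$?
2. What is the true growth rate of $\mathrm{OPT}(r)$?

Stolyar, Taneja and Wang [12] give discrete-time policies, with stability results and simulations. T. Wang [15] gives heuristics and lower bounds for a periodic-review model in which all units of an order share one lead time. Wei and Yang [16] propose a two-level base-stock policy for exponential lead times. I know [16] only through its description in [15], so I make no priority claim over it for the exponential special case.

## 2. Results

Let $\varphi(s)=Ee^{-sL}$ for $\operatorname{Re}s\ge0$, and define
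$$d=m+\frac1\pi\int_{\mathbb R}\log|\varphi(i\omega)|\,\frac{d\omega}{\omega^2}.$$
We will see that $0\le d\le m$, and that $d=0$ exactly when $\varphi$ is outer in the right half-plane. One can regard $d$ as the part of the delay that no policy can undo. For a constant lead time, $d=m$.

**Theorem 1 (dichotomy).** If $d=0$, then $\mathrm{OPT}(r)=o(\sqrt r)$. If $d>0$, then $\mathrm{OPT}(r)=\Theta(\sqrt r)$.

**Theorem 2 (exact order).** Let $\alpha>0$.

(a) If $F(t)=O(t^\alpha)$ as $t\downarrow0$, then $\mathrm{OPT}(r)=\Omega(r^{\alpha/(2\alpha+1)})$.

(b) Suppose that $\varphi$ has no zero in $\operatorname{Re}s\ge0$, and that
$$(1+s)^\alpha\varphi(s)=c_0+\int_0^\infty e^{-st}q(t)\,dt,\qquad c_0>0,\quad q\in L^1. \tag{1}$$
Then $\mathrm{OPT}(r)=\Theta(r^{\alpha/(2\alpha+1)})$.

For arbitrary $F$ and $\lambda,B>0$, define
$$\Psi(\lambda)=m+\frac1{2\pi}\int_{\mathbb R}\log\big(|\varphi(i\omega)|^2+\lambda\omega^2\big)\frac{d\omega}{\omega^2},$$
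$$\mathcal E(B)=\sup_{\lambda>0}\big(\Psi(\lambda)-\lambda B\big),\qquad V(B)=1+\sqrt{B\,\mathcal E(B)}.$$

**Theorem 3 (every law).** There are an absolute constant $A$ and a constant $C=C(F,h,b)$ such that, for all large $r$,
$$\frac{V(Ar\log r)}{C\log r}\ \le\ \mathrm{OPT}(r)\ \le\ C\sqrt{\log r}\;V\!\Big(\frac r{A\log r}\Big).$$
In particular, $\log\mathrm{OPT}(r)/\log r$ and $\log V(r)/\log r$ have the same upper limit and the same lower limit.

Section 6 derives the following examples.

| Lead time | $\mathrm{OPT}(r)$ |
|---|---|
| Exponential, hyperexponential, Pareto on $[0,\infty)$ | $\Theta(r^{1/3})$ |
| Gamma of shape $\alpha$ | $\Theta(r^{\alpha/(2\alpha+1)})$ |
| Any bounded nonincreasing density, such as uniform on $[0,a]$ | $\Omega(r^{1/3})$ and $O(r^{1/3}\log^{1/6}r)$ |
| Lognormal | $o(\sqrt r)$, but $r^{1/2-o(1)}$ |
| Bounded away from zero | $\Theta(\sqrt r)$ |

Section 6 also gives the exponent of every phase-type law. It shows that a positive density at zero does not suffice for $o(\sqrt r)$, and that stochastically shorter lead times can have a worse exponent.

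The policies in our upper bounds observe only $Y$. The lower bounds hold for all admissible policies. Thus learning delivery dates at the time of ordering does not change the growth exponent.

We do not determine leading constants, and Theorem 3 has logarithmic losses.

### Method

Atar [1] controls a nonpreemptive many-server system in two steps. He first solves the relaxation in which assignments can be undone. He then makes the real system track that solution by blocking every activity that exceeds its target. The policy of [13] is a rule of a similar kind for the number of units in transit.

Our relaxation allows negative orders, and its solution is a filter that approximately inverts $\mu$. Tracking the output of this filter by blocking gives the upper bound in Theorem 3. Tracking its *input* gives the upper bounds in Theorems 1 and 2. The lower bounds come from testing an arbitrary policy against stopped demand martingales.

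The role of right-half-plane zeros in linear-quadratic control is classical [10], and formulas of the type in Lemma 1 appear in [2]. Feeding back the difference between observed and predicted output, as in (4), is the idea of internal model control [4].

### Conventions and standard facts

The cost lies between two positive multiples of $|Y|$, so we take $h=b=1$. Constants $c,C>0$ do not depend on $r$ or on the policy. We write $\bar F=1-F$, $*$ for convolution on $[0,\infty)$, $\hat f$ for the Laplace transform, and $N(t)=D(t)-rt$.

We use the following facts about Hardy spaces of the right half-plane [5, Ch. II; 8, Ch. 8].

**(H1)** The Laplace transform is an isometry of $L^2(0,\infty)$ onto $H^2$, whose squared norm is $\frac1{2\pi}\int|f(i\omega)|^2d\omega$. A product of two $H^2$ functions has integral zero over the imaginary axis. If $f\in H^2\cup H^\infty$ and $f/s$ is square integrable on the axis, then $f/s\in H^2$, as the limit of $f/(s+\varepsilon)$.

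**(H2)** We can factor $\varphi=IO$, with $I$ inner, $O$ outer and positive on $(0,\infty)$, and $|O|\le1$. If $\varphi$ has no zero in $\operatorname{Re}s>0$, then, up to a unimodular constant,
$$I(s)=\exp\Big(-\ell s-\int\frac{1-its}{s-it}\,\nu(dt)\Big).$$
Here $\ell\ge0$ and $\nu$ is a finite singular measure. Since $\varphi$ is continuous up to the axis, $\nu$ is supported on $\{t:\varphi(it)=0\}$.

**(H3)** An outer function has no nonconstant inner divisor. Analytic functions with positive real part are outer.

We also use the Paley–Wiener theorem [6, Ch. 2, Thm. 4.1]. If $q\in L^1(0,\infty)$, $c_0\neq0$, and $c_0+\hat q$ has no zero in $\operatorname{Re}s\ge0$, then $1/(c_0+\hat q)$ is the Laplace transform of a finite signed measure on $[0,\infty)$.

## 3. The relaxation

For a real locally integrable function $k$, put $e_k=1-F*k$. If a unit demand at time zero is answered by ordering at the signed rate $k$, then $e_k(t)$ is the expected shortfall at time $t$. With $P(t)=1-\int_0^tk$, we have
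$$e_k=P+\bar F*k=\bar F+\mu*P. \tag{2}$$

**Lemma 1.** For all $\lambda,B>0$,
$$\Psi(\lambda)=\min_{k\in L^2}\big(\|e_k\|_2^2+\lambda\|k\|_2^2\big),\qquad \mathcal E(B)=\inf_{\|k\|_2^2\le B}\|e_k\|_2^2<\infty .$$
Moreover, $d=\inf_{k\in L^2}\|e_k\|_2^2\in[0,m]$, and $d=0$ if and only if $\varphi$ is outer.

*Proof.* If $L'$ is an independent copy of $L$, then
$$\int(1-|\varphi(i\omega)|^2)\,\omega^{-2}d\omega=\pi E|L-L'|<\infty.$$
Hence the integral defining $\Psi$ converges absolutely.

Let $\Delta$ be the outer function, positive on $(0,\infty)$, with $|\Delta(i\omega)|^2=|\varphi(i\omega)|^2+\lambda\omega^2$. Both $\Delta/(1+s)$ and its reciprocal are bounded. So $\hat k=1/\Delta$ defines a real $k\in L^2$. Put $\vartheta=\varphi/\Delta$. Then $|\vartheta|\le1$ and $\hat e_k=(1-\vartheta)/s$.

On the axis, $\lambda|\Delta|^{-2}=(1-|\vartheta|^2)/\omega^2$. The Poisson formula and monotone convergence therefore give
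$$\frac1{2\pi}\int\Big(\frac{|1-\vartheta|^2}{\omega^2}+\frac{\lambda}{|\Delta|^2}\Big)d\omega=\frac1\pi\int\frac{1-\operatorname{Re}\vartheta}{\omega^2}\,d\omega=\lim_{x\downarrow0}\frac{1-\vartheta(x)}x .$$
We have $\log\varphi(x)=-mx+o(x)$ and
$$\log\Delta(x)=\frac x\pi\int\frac{\log|\Delta(i\omega)|}{x^2+\omega^2}\,d\omega.$$
Thus the limit equals $\Psi(\lambda)$. By (H1), $e_k\in L^2$, and $k$ has objective value $\Psi(\lambda)$.

Any competitor with finite objective has transform $1/\Delta+p$, where $p$ and $\varphi p/s$ lie in $H^2$. Since $\varphi(0)=1$, also $p/s\in H^2$, and hence $p\Delta/s\in H^2$. The term of the objective that is linear in $p$ is
$$\frac1\pi\operatorname{Re}\int\frac{p\,(\Delta-\varphi)}{\omega^2}\,d\omega=-\frac1\pi\operatorname{Re}\int\frac{p\Delta}{s}\cdot\frac{1-\vartheta}{s}\,d\omega=0,$$
by (H1). So $k$ is a minimizer.

By (2), $k=a^{-1}1_{[0,a]}$ has $e_k\in L^2$ and $\|k\|_2^2=1/a$. Slater's condition therefore holds for every $B>0$, and convex duality gives the formula for $\mathcal E$.

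Letting $\lambda\downarrow0$ gives $d=\inf\|e_k\|_2^2$ by monotone convergence. Also $d\le m$, because $|\varphi|\le1$. Finally, $x^{-1}\log O(x)\to d-m$ as $x\downarrow0$, so
$$d=\lim_{x\downarrow0}\frac{1-I(x)}x=\frac1\pi\int\frac{1-\operatorname{Re}I(i\omega)}{\omega^2}\,d\omega .$$
This vanishes exactly when $I\equiv1$. ∎

**Lemma 2 (truncation).** Let $k\in L^2[0,a]$ and $p=\|e_k\|_{L^2[0,a]}+m\|k\|_2$. There is a function $\tilde k$ supported in $[0,a]$ with
$$\|\tilde k\|_2\le\|k\|_2+\frac pa,\qquad \|e_{\tilde k}\|_2\le\|e_k\|_{L^2[0,a]}+\frac{mp}a+\frac m{\sqrt a}.$$

*Proof.* By (2), $\|P\|_{L^2[0,a]}\le p$. Let $\chi(t)=(1-t/a)^+$ and $\tilde k=-(\chi P)'$. The first bound is immediate. By (2),
$$e_{\tilde k}(t)-\chi(t)e_k(t)=(1-\chi(t))\bar F(t)+\int_{[0,t]}\big(\chi(t-x)-\chi(t)\big)P(t-x)\,\mu(dx).$$
The first term has squared norm at most $\int(t/a)\bar F(t)^2dt\le m^2/a$. In the second term, the difference of the values of $\chi$ is at most $x/a$, and it vanishes when $t-x\ge a$. That term therefore has norm at most $mp/a$. ∎

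## 4. Upper bounds by tracking

### 4.1 The disturbance

Our policies place unit orders with a predictable intensity
$$u(t)=r+r1_{\{t\le m\}}-w(t),\qquad |w(t)|\le r. \tag{3}$$
They are implemented by thinning an auxiliary Poisson process of rate $3r$. Define the observable process
$$\xi(t)=Y(t)-(F*u)(t)+rt=R(t)-(F*u)(t)-N(t), \tag{4}$$
and set $\xi(t)=0$ for $t\le0$. Then
$$Y=\xi-F*w+\beta,\qquad \beta(t)=r\int_{(t-m)^+}^tF-r\int_0^t\bar F, \tag{5}$$
and $\beta(t)\to0$ as $t\to\infty$.

The next estimates hold for every $w$ in (3). For this reason no separate stability argument is needed.

**Lemma 3.** (a) Let $\psi$ be deterministic, bounded, Borel and compactly supported, and put $X=\int\psi\,d\xi$. Then $EX^2\le4r\|\psi\|_2^2$. If $|\psi|\le1$, then $Ee^X\le\exp(4r\|\psi\|_2^2)$.

(b) For all $t$, all $\rho>0$ and all $y_0\ge1/r$,
$$E\sup_{y\ge y_0}\big(|\xi(t)-\xi(t-y)|-\rho y\big)^+\le\frac{Cr^2}{\rho^3y_0}.$$
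If $\rho\le r$, the supremum over all $y\ge0$ has expectation at most $Cr/\rho$.

*Proof.* (a) Use the filtration that reveals demand and the auxiliary process as they occur, and reveals $L_i$ at time $T_i$. The marked point process $\sum_i\delta_{(T_i,L_i)}$ has compensator $u(s)\,ds\,\mu(dl)$ and no jumps in common with $D$.

The variable $X$ is the compensated integral of $\psi(s+l)$ against this process, minus $\int\psi\,dN$. Moreover,
$$\iint\psi(s+l)^2u(s)\,ds\,\mu(dl)+r\|\psi\|_2^2\le4r\|\psi\|_2^2 .$$
The first claim follows from the martingale isometry. The second follows from the exponential supermartingale and the inequality $e^x-1-x\le x^2$ for $|x|\le1$.

(b) Apply (a) to $\pm(ry)^{-1/2}$ times the indicator of an interval of length $y\ge1/r$. The increment of $\xi$ over that interval then has fourth moment at most $C(ry)^2$.

On an interval of length $1/r$, the total variation of $\xi$ is at most the absolute increment of $\xi$, plus twice the increment of $D$, plus $6$. So it has a bounded fourth moment.

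Put $S(y)=\sup_{0\le z\le y}|\xi(t)-\xi(t-z)|$. Dyadic chaining gives
$$\|S(2^n/r)\|_{L^4}\le C\sum_{j=0}^n(2^{n-j}4^j)^{1/4}\le C2^{n/2}.$$
Hence $ES(y)^4\le C(ry)^2$ for $y\ge1/r$. Splitting $[y_0,\infty)$ dyadically, the first expectation in (b) is at most
$$\sum_{j\ge0}\frac{ES(2^{j+1}y_0)^4}{(\rho2^jy_0)^3}\le\frac{Cr^2}{\rho^3y_0}.$$
For the last claim, take $y_0=r/\rho^2$ and add $ES(y_0)\le Cr/\rho$. ∎

### 4.2 The tracker

Let $\operatorname{sat}(z)=\max(-1,\min(1,z))$. For a càdlàg path $x$ with $x(0)=0$, let $\eta=\mathcal T_\rho x$ solve
$$\eta'=\rho\operatorname{sat}(x-\eta),\qquad\eta(0)=0.$$
Then $|\eta'|\le\rho$, and
$$|x(t)-\eta(t)|\le1+\sup_{0\le y\le t}\big(|x(t)-x(t-y)|-\rho y\big). \tag{6}$$

To prove (6), suppose that $x(t)-\eta(t)>1$. Let $s$ be the supremum of the earlier times at which $x-\eta\le1$, and take such times $s_n\to s$. Since $\eta'=\rho$ on $(s,t)$,
$$x(t)-\eta(t)\le1+x(t)-x(s_n)-\rho(t-s_n)+o(1).$$
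The other sign is symmetric.

Fix $k\in L^1$ with $e_k\in L^2$. Since $e_k(t)\to1-\int k$, we have $\int k=1$, and so $\|k\|_1\ge1$. We use two policies.

* **Policy I (track, then filter):** $\eta=\mathcal T_{r/\|k\|_1}\xi$ and $w=k*\eta'$.
* **Policy II (filter, then track):** $\eta=\mathcal T_r(k*\xi)$ and $w=\eta'$.

Both satisfy $|w|\le r$. Policy II is the analogue of Atar's rule: after time $m$, ordering is blocked whenever the cumulative order intensity exceeds its relaxed target by one unit or more.

Both policies are well defined. Given the path of $Y$, substitute $\xi=Y+F*w-\beta$. This gives a Volterra equation for $w$ with a Lipschitz nonlinearity, which has a unique continuous causal solution by Picard iteration. The controlled system is then constructed from one event to the next.

By Fubini's theorem, $(\xi-\mu*k*\xi)(t)=\int_{[0,t]}e_k(t-s)\,d\xi(s)$. Lemma 3(a) therefore gives, under either policy,
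$$E\big|(\xi-\mu*k*\xi)(t)\big|\le2\sqrt r\,\|e_k\|_2 . \tag{7}$$

**Proposition 4.** For every $k\in L^1$ with $e_k\in L^2$,
$$\mathrm{OPT}(r)\le2\sqrt r\,\|e_k\|_2+C\|k\|_1\|\mu*k\|_1 .$$

*Proof.* Under Policy I, $F*w=\mu*k*\eta$. By (5),
$$Y=(\xi-\mu*k*\xi)+\mu*k*(\xi-\eta)+\beta.$$
By (6) and Lemma 3(b), $\sup_tE|\xi(t)-\eta(t)|\le1+C\|k\|_1$. Combine this with (7). ∎

**Proposition 5.** Fix $A\ge400$ and put $B=r/(A\log r)$. For large $r$,
$$\mathrm{OPT}(r)\le2\sqrt{r\,\mathcal E(B)}+C\sqrt{\log r}.$$

*Proof.* Choose $k$ with $\|k\|_2^2\le B$ and $\|e_k\|_2\le\sqrt{\mathcal E(B)}+1/r$. Restrict it to $[0,r^2]$ and apply Lemma 2. Then convolve the result with $\varrho=\delta^{-1}1_{[0,\delta]}$, where $\delta=(\log r)/r$.

The convolution replaces $e_k$ by $(1-\varrho*1)+\varrho*e_k$, which increases its norm by at most $\sqrt\delta$. For large $r$, the resulting function, again called $k$, satisfies
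$$\|k\|_2^2\le2B,\quad\|k\|_\infty\le\sqrt{2B/\delta},\quad\|k\|_1\le r^{3/2},\quad\|e_k\|_2\le\sqrt{\mathcal E(B)}+C\sqrt\delta .$$

Use Policy II and put $x=k*\xi$. Then
$$Y=(\xi-\mu*k*\xi)+\mu*(x-\eta)+\beta.$$
By (7), it suffices to bound the expected supremum in (6), with $\rho=r$, by a constant uniformly in $t$.

*The range $y\le r^5$.* We have $x'=v$, where $v(t)=\int_{[0,t]}k(t-s)\,d\xi(s)$. Put $\theta=7(\log r)/r$. Then $\theta\|k\|_\infty\le1$ and $4r\theta^2\|k\|_2^2\le\log r$. Lemma 3(a) gives $Ee^{\theta|v(t)|}\le2r$, so
$$E(|v(t)|-r)^+\le\theta^{-1}e^{-\theta r}\cdot2r\le2r^{-5}.$$
The supremum over this range is at most $\int_{(t-r^5)^+}^t(|v|-r)^+$, whose expectation is at most $2$.

*The range $y\ge r^5$.* With $\rho_1=r/\|k\|_1$,
$$|x(t)-x(t-y)|-ry\le\int|k(z)|\big(|\xi(t-z)-\xi(t-z-y)|-\rho_1y\big)\,dz .$$
By Lemma 3(b), this range contributes at most $C\|k\|_1^4/r^6\le C$. ∎

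## 5. Lower bounds

Fix an admissible policy with finite long-run cost $J$.

Choose $a_0$ with $F(a_0)\ge1/2$. Since $L_i$ is independent of $T_i$, for $t\ge T+a_0$ we have
$$\tfrac12EU(T)\le ER(t)\le rt+E|Y(t)|.$$
Averaging over $t\in[T+a_0,2T+a_0]$ shows that $EU(T)<\infty$ and
$$\limsup_{T\to\infty}EU(T)/T\le3r. \tag{8}$$

### 5.1 A testing inequality

For a compactly supported $g$ on $[0,\infty)$, put
$$H_g(z)=\int_0^\infty F(y)g(z+y)\,dy,\qquad z\ge0 .$$
Fix $\tau\ge1/r$. For $t\ge0$, let
$$\sigma_0=(t+\tau)\wedge\inf\{y\ge t:|N(y)-N(t)|\ge2\sqrt{r\tau}\}.$$
Doob's inequality gives $P(\sigma_0=t+\tau)\ge3/4$. On $[t,\sigma_0]$ we have $|N-N(t)|\le3\sqrt{r\tau}$.

For a stopping time $\sigma\in[t,\sigma_0]$ of the demand filtration, define
$$Z_f(s)=\int_{(t,\sigma\wedge s]}f(s-x)\,dN(x),$$
with $Z_f(s)=0$ for $s\le t$ and for $s=\infty$.

**Lemma 6.** Let $g\in C^1[0,\infty)$ have compact support. Suppose that for every $t$ there is such a $\sigma$ with $P(\sigma=t+\tau)\ge1/2$ and
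$$|Z_g(t+z)|\le w_1(z),\qquad|Z_{H_g}(t+z)|\le w_2(z)\qquad(z\ge0).$$
Here $w_1,w_2$ are deterministic, bounded, compactly supported and independent of $t$. Then
$$\frac{r\tau}2\Big|\int g\Big|\le J\|w_1\|_1+3r\|w_2\|_1 .$$

*Proof.* Let $\mathcal G_y$ be generated by $\zeta$, all the $L_i$, and the demand up to time $y$. In this filtration $N$ is a martingale and every $T_i$ is a stopping time.

Fix $s\ge t$. The process
$$M_s(y)=\int_{(t,\sigma\wedge s\wedge y]}g(s-x)\,dN(x)$$
is a bounded martingale in $y$, with terminal value $Z_g(s)$. The variable $Z_g(s)$ depends only on $D$, and $L_i$ is independent of $(T_i,D)$. Using this and then optional stopping,
$$E[R(s)Z_g(s)]=\sum_iE[F(s-T_i)Z_g(s)]=\sum_iE[F(s-T_i)M_s(T_i)].$$
Also,
$$E[D(s)Z_g(s)]=rE\int_t^{\sigma\wedge s}g(s-x)\,dx.$$

Integrate both identities over $s$. Fubini's theorem applies because the supports are compact and $EU$ is finite. Since $\int F(s-T_i)M_s(T_i)\,ds=Z_{H_g}(T_i)$, we obtain
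$$rE(\sigma-t)\int g=E\sum_iZ_{H_g}(T_i)-\int_t^\infty E[Y(s)Z_g(s)]\,ds .$$
Consequently,
$$\frac{r\tau}2\Big|\int g\Big|\le E\sum_{i:\,t\le T_i<\infty}w_2(T_i-t)+\int_t^\infty w_1(s-t)E|Y(s)|\,ds.$$
Average over $t\in[0,T]$, let $T\to\infty$, and use (8). ∎

Put $\|f\|_{(\tau)}=\|f\|_1+2\tau\|f'\|_1$.

**Corollary 7.** For $\tau\ge1/r$ and compactly supported $g\in C^1[0,\infty)$,
$$\sqrt{r\tau}\,\Big|\int g\Big|\le6J\|g\|_{(\tau)}+18r\|H_g\|_{(\tau)} . \tag{9}$$
In particular,
$$\sqrt{r\tau}\le42J+126\,r\tau F(\tau). \tag{10}$$

*Proof.* Take $\sigma=\sigma_0$. For $f=g$ or $f=H_g$, integration by parts gives
$$|Z_f(t+z)|\le3\sqrt{r\tau}\Big(|f((z-\tau)^+)|+\int_{(z-\tau)^+}^z|f'|\Big).$$
Since $|f(0)|\le\|f'\|_1$, the expression in parentheses has integral at most $\|f\|_{(\tau)}$. Lemma 6 now gives (9).

For (10), take $g(s)=3\tau^{-1}((1-s/\tau)^+)^2$. Then $\int g=1$, $\|g\|_{(\tau)}=7$ and $\|H_g\|_{(\tau)}\le7\tau F(\tau)$. ∎

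Taking $\tau=K/r$ in (10), with $K$ fixed but arbitrarily large, shows that
$$\mathrm{OPT}(r)\to\infty. \tag{11}$$

### 5.2 A nonconstant inner factor forces cost $\sqrt r$

**Lemma 8.** If $\varphi$ is not outer, there is a real $G\in C^2[0,\infty)$ with $G,G',G''\in L^1$, $G(0)=1$, and
$$EG(z+L)=0\qquad\text{for all }z\ge0.$$

*Proof.* It suffices to find a nonzero complex function with the other properties. We can then translate it, multiply by a constant and take the real part.

If $\varphi(s_0)=0$ with $\operatorname{Re}s_0>0$, take $G(t)=e^{-s_0t}$.

Otherwise $I$ has the form in (H2). The following construction is in the spirit of [3]. Let $\mathcal Z=\{\omega:\varphi(i\omega)=0\}$. We have $|\varphi'|\le m$, so $|\varphi(i\omega)|\le m|\omega-t|$ for $t\in\mathcal Z$. Off $\mathcal Z$, the function $I(i\omega)$ is smooth and unimodular, and
$$\Big|\frac{d}{d\omega}I(i\omega)\Big|\le\ell+\int\frac{1+t^2}{(\omega-t)^2}\,\nu(dt)\le\frac{C(1+\omega^2)}{|\varphi(i\omega)|^2}.$$

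Define
$$\Phi(\omega)=I(i\omega)^4\,\overline{\varphi(i\omega)}^{\,3}\,(1-i\omega)^{-6}$$
off $\mathcal Z$, and put $\Phi=0$ on $\mathcal Z$. This function is continuous, and $|\Phi'|\le C(1+|\omega|)^{-4}$ off $\mathcal Z$. It is therefore Lipschitz. For $j=0,1,2$, both $\omega^j\Phi$ and its derivative are square integrable. It follows that
$$G(t)=\frac1{2\pi}\int\Phi(\omega)e^{i\omega t}\,d\omega$$
is $C^2$, with $G,G',G''\in L^1(\mathbb R)$.

The function $z\mapsto EG(z+L)$ has Fourier transform $\Phi\bar\varphi$. This is the complex conjugate of the $H^2$ function $O^4/(1+s)^6$. Hence $EG(z+L)=0$ for $z\ge0$.

If $G$ vanished on $[0,\infty)$, then $\bar\Phi$ would lie in $H^2$. But $I\bar\Phi=O^3/(1+s)^6$ is outer and $I$ is nonconstant, contradicting (H3). ∎

**Proposition 9.** If $d>0$, then $\mathrm{OPT}(r)\ge c\sqrt r$ for all $r\ge1$.

*Proof.* Take $G$ from Lemma 8. Let $\chi$ be smooth, compactly supported and equal to $1$ near zero. Put $G_n(t)=G(t)\chi(t/n)$ and $g_n=-G_n'$.

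Then $\int g_n=1$, and $G_n-G$ tends to zero in $L^1$ together with its first two derivatives. Moreover,
$$H_{g_n}(z)=EG_n(z+L)=E(G_n-G)(z+L),$$
so $\|H_{g_n}\|_{(1)}\to0$. Apply (9) with $\tau=1$ and let $n\to\infty$. This gives $\sqrt r\le6J\|G'\|_{(1)}$. ∎

### 5.3 The general lower bound

**Proposition 10.** If $A$ is a sufficiently large absolute constant, then for large $r$,
$$\mathrm{OPT}(r)\ge c\sqrt{\frac{r\,\mathcal E(Ar\log r)}{\log r}}-C .$$

*Proof.* Put $a=r^2$, $\delta=(\log r)/r$ and $B=\frac A2r\log r$.

*Step 1: a dual function.* Let $\gamma$ be the distance in $L^2[0,a]$ from the constant function $1$ to the closed convex set $\{F*k:\|k\|_2^2\le B\}$. Since $\gamma^2\le\mathcal E(1)$, Lemma 2 gives, for large $r$,
$$\sqrt{\mathcal E(2B)}\le\gamma+C/r . \tag{12}$$

We may assume that $\gamma>0$. By the projection theorem there is a unit vector $g_0\in L^2[0,a]$ with $\langle g_0,1-F*k\rangle\ge\gamma$ whenever $\|k\|_2^2\le B$. Since $\langle g_0,F*k\rangle=\langle H_{g_0},k\rangle$,
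$$\gamma_0:=\int g_0\ \ge\ \gamma+\sqrt B\,\|H_{g_0}\|_2 .$$

Fix a smooth probability density $\varrho$ supported in $[0,1]$, and put $g(s)=\int\varrho(y)g_0(s+\delta y)\,dy$. Then $\int g\ge\gamma_0-\sqrt\delta$, and $H_g$ is the same smoothing of $H_{g_0}$. Both $f=g$ and $f=\sqrt B\,H_g/\gamma_0$ are supported in $[0,a]$ and satisfy
$$\|f\|_2\le1,\qquad\|f\|_\infty\le C_0\delta^{-1/2},\qquad\|f'\|_\infty\le C_0\delta^{-3/2},$$
where $C_0$ is absolute.

*Step 2: a stopping time.* Take $\tau=a$, and extend both functions $f$ evenly to $\mathbb R$. Let $(s_j)$ be a grid of mesh $r^{-5}$ in $[t,t+2a]$. It has $O(r^7)$ points. Put
$$M_{f,j}(y)=\int_{(t,y]}f(s_j-x)\,dN(x).$$
The exponential maximal inequality, with $\theta=\sqrt\delta/C_0$, gives
$$P\Big(\sup_y|M_{f,j}(y)|\ge K\sqrt{r\log r}\Big)\le2\exp\big(-\theta K\sqrt{r\log r}+2r\theta^2\big)\le r^{-8}$$
for a large absolute constant $K$.

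Let $\sigma$ be the minimum of $\sigma_0$ and the first time at which some $|M_{f,j}|$ is at least $K\sqrt{r\log r}$. A union bound gives $P(\sigma=t+a)\ge1/2$ for large $r$.

The overshoot at $\sigma$ is at most $\|f\|_\infty\le C_0\sqrt r$. The total variation of $N$ on $(t,\sigma]$ is $O(r^3)$. Hence replacing $s$ by the nearest grid point in the integrand of $Z_f(s)$ causes an error of $O(r^{-5}r^{3/2}r^3)$. It follows that
$$|Z_f(t+z)|\le C_1\sqrt{r\log r}\;1_{[0,2a]}(z),$$
where $C_1$ is absolute and does not depend on $A$.

*Step 3: conclusion.* Lemma 6 gives
$$\frac{ra}2(\gamma_0-\sqrt\delta)\le2aC_1\sqrt{r\log r}\,\Big(J+\frac{3r\gamma_0}{\sqrt B}\Big).$$
If $A\ge2(24C_1)^2$, the term on the right containing $\gamma_0$ is at most $ra\gamma_0/4$. Therefore $J\ge c\gamma_0\sqrt{r/\log r}-C$. Now use $\gamma_0\ge\gamma$ and (12). ∎

## 6. Proofs of the theorems, and examples

**Proof of Theorem 1.** By Lemma 1, and Lemma 2 with $a\to\infty$, there are functions $k\in L^1$ with $\|e_k\|_2$ arbitrarily close to $\sqrt d$. Proposition 4 then gives
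$$\limsup_{r\to\infty}\mathrm{OPT}(r)/\sqrt r\le2\sqrt d.$$
If $d>0$, Proposition 9 gives the lower bound. ∎

**Proof of Theorem 2.** For (a), take $\tau=\varepsilon r^{-1/(2\alpha+1)}$ in (10), with $\varepsilon$ small enough that $\sqrt{r\tau}\,F(\tau)\le1/252$ for large $r$.

For (b), condition (1) says that $\mu$ is the convolution of a gamma law of shape $\alpha$ with a finite signed measure. Hence $F(t)=O(t^\alpha)$, and (a) gives the lower bound.

For the upper bound, let $0<\tau<1$ and define $k$ by
$$\hat k(s)=\frac1{\varphi(s)(1+\tau s)^{\alpha+1}}=\frac{\tau^{-\alpha}}{c_0+\hat q(s)}\sum_{j\ge0}\binom\alpha j\frac{(\tau-1)^j}{(1+\tau s)^{j+1}} .$$
Each $(1+\tau s)^{-j-1}$ is the transform of a probability density, and $\sum_j|\binom\alpha j|<\infty$. The Paley–Wiener theorem therefore gives $\|k\|_1\le C\tau^{-\alpha}$.

The function $\mu*k$ is the gamma density of shape $\alpha+1$ and scale $\tau$, and $e_k$ is its tail function. So $\|\mu*k\|_1=1$ and $\|e_k\|_2^2\le(\alpha+1)\tau$. Proposition 4 gives
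$$\mathrm{OPT}(r)\le C\big(\sqrt{r\tau}+\tau^{-\alpha}\big).$$
Take $\tau=r^{-1/(2\alpha+1)}$. ∎

**Proof of Theorem 3.** Combine Propositions 5 and 10, using (11) to absorb the additive constants. ∎

### Examples

If $d=0$, then
$$\Psi(\lambda)=\frac1{2\pi}\int\log\Big(1+\frac{\lambda\omega^2}{|\varphi(i\omega)|^2}\Big)\frac{d\omega}{\omega^2}. \tag{13}$$
By Lemma 1, $\Psi(\lambda)\le\lambda\Psi(1)$ for $\lambda\ge1$. So for large $B$, only $\lambda\le1$ matters in the definition of $\mathcal E(B)$. It follows that an upper or lower bound of order $\lambda^{1/(2\alpha+2)}$ on $\Psi$ near zero gives the corresponding bound of order $B^{\alpha/(2\alpha+1)}$ on $V(B)$.

**Gamma laws.** Choose the time unit so that the scale is $1$. Then (1) holds with $q=0$, and Theorem 2(b) applies.

**Absolutely continuous nonincreasing densities.** For such a density $f$ on $[0,\infty)$, condition (1) holds with $\alpha=1$, $c_0=f(0)$ and $q=f+f'$. Moreover,
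$$s\varphi(s)=\int_0^\infty(1-e^{-st})|f'(t)|\,dt$$
has positive real part when $\operatorname{Re}s\ge0$ and $s\ne0$. Thus $\mathrm{OPT}(r)=\Theta(r^{1/3})$. This covers the first row of the table.

**Arbitrary bounded nonincreasing densities.** Here $s\varphi(s)=\int(1-e^{-st})(-df(t))$ has positive real part in the open half-plane. So $\varphi$ is outer by (H3).

The function $Q=1/(s\varphi)$ also has positive real part, and it decreases on $(0,\infty)$. For $0<p<1$ we have $\cos(p\pi/2)|Q|^p\le\operatorname{Re}Q^p$. Fix $\omega_0>0$ with $|\varphi(i\omega)|\ge1/2$ for $|\omega|\le\omega_0$. A positive harmonic function dominates the Poisson integral of its boundary values. Applying this to $\operatorname{Re}Q^p$ at a point $x\ge\omega_0$ gives
$$\int_{|\omega|\le2x}|Q(i\omega)|^p\,d\omega\le C_p\,x.$$

Now use $\log(1+z^2)\le C_pz^p$ for $p=1/4$ and for $p=3/4$. The range $x\le|\omega|\le2x$ contributes to (13) at most
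$$Cx^{-1}\min\big\{(\sqrt\lambda\,x^2)^{1/4},(\sqrt\lambda\,x^2)^{3/4}\big\}.$$
The sum over $x=2^j\omega_0$ is $O(\lambda^{1/4})$, and the range $|\omega|\le\omega_0$ contributes $O(\lambda)$. Theorems 2(a) and 3 give
$$c\,r^{1/3}\le\mathrm{OPT}(r)\le C\,r^{1/3}(\log r)^{1/6}.$$

**A minimum delay.** If $L\ge\ell>0$, then the inner function $e^{-\ell s}$ divides $\varphi$. Hence $\mathrm{OPT}(r)=\Theta(\sqrt r)$.

**Lognormal laws.** These are infinitely divisible [14], so $\varphi$ has no zero in the closed half-plane. By (H2), $I=e^{-\ell s}$. The bound $\varphi(x)\le e^{-\ell x}$ for all $x>0$ forces $L\ge\ell$, so $\ell=0$. Thus $\mathrm{OPT}(r)=o(\sqrt r)$. On the other hand, Theorem 2(a) applies for every $\alpha$.

**Phase-type laws.** Here $\varphi$ is rational and $F(t)\asymp t^\alpha$ near zero for an integer $\alpha\ge1$. Condition (1) holds by partial fractions. There are three cases.

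* If $\varphi$ has a zero with $\operatorname{Re}s>0$, the cost is $\Theta(\sqrt r)$.
* If it has no zero with $\operatorname{Re}s\ge0$, the cost is $\Theta(r^{\alpha/(2\alpha+1)})$.
* Otherwise $\varphi$ is outer and has zeros on the imaginary axis. Let $n$ be their largest multiplicity. In (13), these zeros contribute $\Theta(\lambda^{1/(2n)})$ and high frequencies contribute $\Theta(\lambda^{1/(2\alpha+2)})$. By Theorem 3, the cost is $r^{\alpha_*/(2\alpha_*+1)+o(1)}$, where $\alpha_*=\max(\alpha,n-1)$.

**Faster delivery can be worse.** Let $L$ be a unit exponential with probability $p$, and otherwise a sum of four independent unit exponentials. Then $L$ decreases stochastically as $p$ increases, and
$$\varphi(s)=\frac{p(1+s)^3+1-p}{(1+s)^4}.$$
For $0<p<1$, the rightmost zeros have real part $\frac12\big(\frac{1-p}p\big)^{1/3}-1$. Therefore
$$\mathrm{OPT}(r)=\begin{cases}\Theta(r^{4/9}),&p=0,\\ \Theta(r^{1/2}),&0<p<1/9,\\ r^{1/3+o(1)},&p=1/9,\\ \Theta(r^{1/3}),&1/9<p\le1.\end{cases}$$
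For $0<p<1/9$, the density is smooth and positive on all of $[0,\infty)$. Yet no policy beats the best base-stock policy by more than a constant factor as $r\to\infty$. (For bounds on the base-stock optimality gap in periodic review, see [7] and its discussion in [15].)

## References

1. R. Atar, Scheduling control for queueing systems with many servers: asymptotic optimality in heavy traffic. *Ann. Appl. Probab.* 15 (2005), 2606–2650.
2. J. Chen, S. Hara and G. Chen, Best tracking and regulation performance under control energy constraint. *IEEE Trans. Automat. Control* 48 (2003).
3. K. Dyakonov and D. Khavinson, Smooth functions in star-invariant subspaces. *Contemp. Math.* 393 (2006).
4. C. E. Garcia and M. Morari, Internal model control. 1. A unifying review and some new results. *Ind. Eng. Chem. Process Des. Dev.* 21 (1982).
5. J. B. Garnett, *Bounded Analytic Functions*. Academic Press, 1981.
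6. G. Gripenberg, S.-O. Londen and O. Staffans, *Volterra Integral and Functional Equations*. Cambridge University Press, 1990.
7. Gong and Sun, Base-stock policies in backlogging inventory systems with stochastic lead times: new results and insights (2026), as cited in [15].
8. K. Hoffman, *Banach Spaces of Analytic Functions*. Prentice-Hall, 1962.
9. S. Karlin and H. Scarf, Inventory models of the Arrow–Harris–Marschak type with time lag. In *Studies in the Mathematical Theory of Inventory and Production*, Stanford University Press, 1958.
10. H. Kwakernaak and R. Sivan, The maximally achievable accuracy of linear optimal regulators and linear optimal filters. *IEEE Trans. Automat. Control* 17 (1972).
11. L. W. Robinson, J. R. Bradley and L. J. Thomas, Consequences of order crossover under order-up-to inventory policies. *Manufacturing Service Oper. Management* 3 (2001).
12. A. L. Stolyar, A. Taneja and Q. Wang, New policies exploiting randomness of lead times in inventory systems (2026).
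13. A. L. Stolyar and Q. Wang, Exploiting random lead times for significant inventory cost savings. *Oper. Res.* 70 (2022); arXiv:1801.02646.
14. O. Thorin, On the infinite divisibility of the lognormal distribution. *Scand. Actuar. J.* (1977).
15. T. Wang, Stochastic leadtimes and order crossover: a damped response to a weighted inventory position. arXiv:2611.36852 (2026).
16. Wei and Yang, Blessing of order crossover for inventory systems (2026), as cited in [15].
17. D. Zalkind, Order-level inventory systems with independent stochastic leadtimes. *Management Sci.* 24 (1978).
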